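\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\di}{{\diamond}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\rev}{\overline}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\title[Wilf equivalence in partial permutations]{Wilf equivalence in partial
permutations via commuting Dyck words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claesson, Jel\'{\i}nek, Jel\'{\i}nkov\'a and Kitaev proved that 312 and 231 are
shape-$\star$-Wilf-equivalent. As a consequence, $312X$ and $231X$ are avoided
by equally many partial permutations of any given length with any given set of
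holes. We give a short, self-contained proof.

We read a filling of a Ferrers diagram as a walk through partial permutations.
After the first hole, the walk is forced. Before it, each Dyck factor of the
boundary acts by convolution on a single statistic, and the theorem follows
because convolution is commutative.

\medskip
\noindent{\bf MSC~(2020):} 05A05, 05A15
\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial permutation} is a finite word made of distinct real numbers,
called its \emph{entries}, and of copies of a symbol $\di$, called
\emph{holes}. Two such words are identified if they differ by an
order-preserving change of the entries. A partial permutation \emph{contains} a
permutation $p$ if the holes can be replaced by new distinct numbers so that
some subsequence is order-isomorphic to~$p$. Otherwise it \emph{avoids}~$p$.
For instance, $1\di32$ contains 123 and avoids 312. We write $\eps$ for the
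empty permutation, $I_k$ for $12\dotsb k$, $J_k$ for $k\dotsb21$, and $[n]$ for
$\{1,\dotsc,n\}$.

This notion of avoidance is due to Claesson, Jel\'{\i}nek, Jel\'{\i}nkov\'a and
Kitaev~\cite{CJJK}. For $H\subseteq[n]$, let $s_n^H(p)$ count the $p$-avoiding
partial permutations of length $n$ whose holes occupy exactly the positions
in~$H$. Patterns $p$ and $q$ are \emph{strongly $\star$-Wilf-equivalent} if
$s_n^H(p)=s_n^H(q)$ for all $n$ and~$H$. The corresponding relation for
fillings of Ferrers diagrams, \emph{shape-$\star$-Wilf equivalence}, is
recalled in Section~\ref{sec:fill}.

\subsection{Results}

Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[{\cite[Theorem 5.1]{CJJK}}]\label{thm:main}
There is a shape-$\star$-Wilf equivalence between $312$ and $231$. Moreover, if
$m\ge3$ and $X$ is a permutation of $\{4,\dotsc,m\}$, then $312X$ is strongly
$\star$-Wilf-equivalent to $231X$.
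\end{theorem}

Section~\ref{sec:fill} translates fillings into walks, and
Section~\ref{sec:bw} gives the standard argument that derives the second
assertion from the first. The first assertion is proved in
Section~\ref{sec:312}. The proof uses no outside result, and its core is an
induction on Dyck words (Lemma~\ref{lem:dyck}). It is a counting argument,
whereas the proof in~\cite{CJJK} constructs an explicit bijection.

The other general equivalence in~\cite{CJJK} concerns patterns with a monotone
prefix. For completeness, Section~\ref{sec:mono} derives it from the same walks
and Schensted's insertion. We claim no new idea in that section.

\subsection{A note on earlier proofs}

Without holes, Theorem~\ref{thm:main} is due to Stankova and West~\cite{SW}.
Further proofs of that case were given by Jel\'{\i}nek~\cite{Jel} and by Bloom
and Saracino~\cite{BS}; see \cite{AJ,Vat} for recent accounts.

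The proof in~\cite{CJJK} describes the avoiding fillings by six conditions and
splits the rows into two kinds. This reduces the theorem to a Key Lemma about
fillings without holes. That lemma is proved by a six-step bijection on
matchings, which twice invokes the bijection of~\cite{Jel} with matchings
avoiding all cyclic chains.

A shorter route to the Key Lemma is available through~\cite{BS}. Bloom and
Saracino label each boundary point by the length $s$ of a longest increasing
sequence among the $k$ entries below and to the left of it. Their bijection
changes $s$ into $k+1-s$ when $k\ge1$, and the Key Lemma follows. This route
needs an algorithm that recovers a filling from its labels, and both directions
of a characterization of the possible labellings.

We keep the statement of the Key Lemma and replace both the reduction and the
proof. The reduction becomes the remark that a walk has no choices left after
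its first hole. The proof evaluates the two sides as the same product, so there
is no labelling to characterize or to invert.

Several ingredients are borrowed. Trading 231 for 312 by transposing the
diagram goes back to~\cite{SW}. Our cuts are the familiar active sites of a
312-avoiding permutation, and following them along the boundary is close in
spirit to following the blocks of stubs in~\cite{Jel}, where a mirror symmetry
is also the goal. Bloom and Elizalde~\cite{BE} decompose the labelled Dyck
paths of~\cite{BS} recursively in order to enumerate them. What we add is the
observation that Dyck factors act on cuts by commuting operators, and that this
suffices to prove the theorem.

\section{Partial fillings and walks}\label{sec:fill}

We first recall the definitions of~\cite{CJJK}. A \emph{Ferrers diagram} $D$
consists of bottom-justified columns of heights
$\lambda_1\ge\dotsb\ge\lambda_m\ge0$; columns of height zero are allowed. Rows
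are numbered upwards and columns from the left. Fix a set $H$ of columns, the
\emph{$\di$-columns}, and call the others \emph{standard}. A \emph{partial
transversal} of $(D,H)$ has exactly one 1 in each row and in each standard
column, and no 1 in a $\di$-column.

To \emph{substitute} into a $\di$-column, insert a new row meeting that column
so that the shape remains a Ferrers diagram; a new bottom row must have
length~$m$. Then put a 1 where the row and the column meet, and declare the
column standard. A partial transversal \emph{contains} $p$ if, after
substituting into all its $\di$-columns in some way, the permutation matrix of
$p$ appears as a submatrix lying wholly inside the diagram. Patterns $p$ and
$q$ are \emph{shape-$\star$-Wilf-equivalent} if every pair $(D,H)$ has equally
many partial transversals avoiding $p$ and avoiding~$q$.

The \emph{points} of $D$ are the pairs $(i,j)$ with $0\le j\le m$ and
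$0\le i\le\lambda_j$, where $\lambda_0$ is the number of rows. We picture
$(i,j)$ as the top-right corner of the cell in row $i$ and column~$j$. The
\emph{boundary} of $D$ runs from $(\lambda_0,0)$ to $(0,m)$, with a step to the
right along the top of each column and a step down along the end of each row.

For a partial transversal $F$ and a point $z=(i,j)$, define a partial
permutation $F(z)$ by reading the first $j$ columns. Write $\di$ for each
$\di$-column, write the row number of each 1 lying in the bottom $i$ rows, and
skip the other columns.

\begin{lemma}\label{lem:local}
A partial transversal $F$ contains $p$ if and only if $F(z)$ contains $p$ for
some point $z$ of~$D$. This point may be taken on the boundary.
\end{lemma}

\begin{proof}
Suppose that $p$ appears after the substitutions. Let $j$ be the last column of
the occurrence, and let $i$ be the number of original rows at or below its top
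row. These rows have length at least $j$. Hence $(i,j)$ is a point of $D$, and
$F(i,j)$ contains~$p$.

Conversely, suppose that $F(i,j)$ contains $p$, and choose suitable non-integer
values in the interval $(0,i+1)$ for its holes. Substitute into the
corresponding columns at these levels, making each new row as long as the row
beneath it, or of length $m$ at the bottom. All the rows involved have length
at least $j$, so $p$ appears inside the diagram. Any remaining $\di$-columns
can be given new bottom rows.

Finally, $F(i,j)$ is a subsequence of $F(\lambda_j,j)$, and $(\lambda_j,j)$ is
on the boundary.
\end{proof}

The \emph{boundary word} of $(D,H)$ lists the steps of the boundary, with $\uu$
for a standard column, $\di$ for a $\di$-column and $\dd$ for a row. For any
word $w$ in these letters, a \emph{walk of type $w$} is a sequence of partial
permutations whose successive steps follow the letters of $w$:
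\begin{itemize}
\item $\uu$ appends an entry, of any relative value, at the right end;
\item $\di$ appends a hole at the right end;
\item $\dd$ deletes the largest entry (there must be one).
\end{itemize}
A walk \emph{avoids} $p$ if all its terms do.

\begin{lemma}\label{lem:walk}
Let $w$ be the boundary word of $(D,H)$. Listing $F(z)$ along the boundary is a
bijection from the partial transversals $F$ of $(D,H)$ to the walks of type $w$
from $\eps$ to $\di^{|H|}$. The walk avoids $p$ if and only if $F$ does.
\end{lemma}

\begin{proof}
A step along the top of a column appends the hole or the 1 of that column. A
step along the end of a row removes the 1 of that row, which is the highest one
present. So we obtain a walk of type~$w$.

Conversely, each entry of such a walk is appended at the step of some column
and deleted at the step of some row. The column comes first on the boundary, so
it meets the row in a cell of $D$. Putting a 1 in each of these cells gives a
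partial transversal. Of two entries present at the same time, the larger is
deleted first and so lies in the higher row. Hence the two constructions are
mutually inverse. The last assertion is Lemma~\ref{lem:local}.
\end{proof}

For example, let the column heights be $(3,3,2,2)$, let $H=\{3\}$, and let the
1s of columns $1,2,4$ lie in rows $1,3,2$. Then $w=\uu\uu\dd\di\uu\dd\dd$, and
the walk is
\[
\eps,\quad 1,\quad 12,\quad 1,\quad 1\di,\quad 1\di2,\quad 1\di,\quad \di.
\]

\section{The argument of Babson and West with holes}\label{sec:bw}

Let $p\oplus x$ denote $p$ followed by a copy of the permutation $x$ placed
above all the entries of~$p$. The next statement is
\cite[Proposition~3.1]{CJJK}, which adapts an argument from~\cite{BW,BWX}. We
include the argument to keep the paper self-contained.

\begin{proposition}\label{prop:bw}
If nonempty patterns $p$ and $q$ are shape-$\star$-Wilf-equivalent, then
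$p\oplus x$ and $q\oplus x$ are strongly $\star$-Wilf-equivalent for every
permutation~$x$.
\end{proposition}

\begin{proof}
Fix $n$ and $H$, and view partial permutations as partial transversals $M$ of
the rectangle with $n-|H|$ rows and $n$ columns. For $z=(i,j)$, define $M^+(z)$
like $M(z)$, but using the columns after $j$ and the rows above~$i$. Let
$\Delta(M)$ be the set of points $z$ for which $M^+(z)$ contains~$x$. This set
is closed under moving down or left. The holes of $M(z)$ can always be given
values below $i+\frac12$, and those of $M^+(z)$ values above it. Therefore
\begin{equation}\label{eq:split}
M\text{ contains }p\oplus x\iff M(z)\text{ contains $p$ for some }
z\in\Delta(M).
\end{equation}

Shade the cells whose top-right corners lie in $\Delta(M)$, and let $N$ be a
partial transversal that agrees with $M$ on the unshaded cells. If $z$ is
outside $\Delta(M)$ or is a maximal point of it, then no cell above and to the
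right of $z$ is shaded, so $N^+(z)=M^+(z)$. It follows that
$\Delta(N)=\Delta(M)$. The partial transversals thus fall into classes. Within
a class, $\Delta$ and the contents of the unshaded cells are fixed, and the
shaded cells are completed in all possible ways.

Fix a class. Take the diagram of shaded cells, with one column for each $j\ge1$
such that $(0,j)\in\Delta$, and delete the rows and columns whose 1 is
unshaded. Restriction is a bijection from the members $M$ of the class to the
partial transversals $F$ of the remaining Ferrers diagram, with its inherited
$\di$-columns. The nonempty words $M(z)$ with $z\in\Delta$ are exactly the
nonempty words read from $F$ at the points of this diagram. By
\eqref{eq:split} and Lemma~\ref{lem:local}, $M$ avoids $p\oplus x$ if and only
if $F$ avoids~$p$. The same holds for $q$, so the two counts agree in every
class.
\end{proof}

\section{Strong $\star$-Wilf-equivalence of $312X$ and $231X$}\label{sec:312}

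We begin by noting that a single hole leaves very little freedom. We write
$\alpha<\beta$ if every entry of $\alpha$ is smaller than every entry
of~$\beta$.

\begin{observation}\label{obs:hole}
A partial permutation $\alpha\di\beta$ with exactly one hole
\begin{itemize}
\item avoids 312 if and only if $\alpha$ increases, $\beta$ decreases and
$\alpha<\beta$;
\item avoids 231 if and only if $\alpha$ decreases, $\beta$ increases and
$\alpha<\beta$.
\end{itemize}
For either pattern, the only avoider with two or more holes is $\di\di$.
\end{observation}

\begin{proof}
The occurrences of 312 that use the hole have the forms $31\di$, $\di12$ and
$3\di2$, and the three conditions say exactly that these are absent. Under
these conditions $\alpha\beta$ rises and then falls, so it has no 312 of its
own. For 231 the forms are $23\di$, $\di31$ and $2\di1$, and $\alpha\beta$
falls and then rises. Two holes and any third symbol can form every pattern of
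length three.
\end{proof}

The part of a walk before its first hole is handled by the next lemma. It is
the Key Lemma of~\cite{CJJK}, restated for walks.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $v$ be a word in $\uu$ and $\dd$, and let $k\ge0$. There are as many
$312$-avoiding walks of type $v$ from $\eps$ to $I_k$ as there are
$231$-avoiding walks of type $v$ from $\eps$ to~$J_k$.
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:key}]
By Proposition~\ref{prop:bw} and Lemma~\ref{lem:walk}, it is enough to compare
the avoiding walks of a given type $w$ from $\eps$ to $\di^{|H|}$. If $w$ has
no $\di$, apply the Key Lemma with $k=0$.

Otherwise write $w=v\di v'$, where $v$ has no $\di$. Let $k$ be the number of
$\uu$'s minus the number of $\dd$'s in $v$; if $k<0$ there are no walks. By
Observation~\ref{obs:hole}, the first hole can be appended exactly when the
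walk has reached $I_k$ in the case of 312, and $J_k$ in the case of 231. By the
Key Lemma, the numbers of ways to get there are equal.

From then on, an avoiding term $\alpha\di\beta$ is determined by the lengths
$(a,b)$ of $\alpha$ and $\beta$, which start at $(k,0)$. A step $\uu$ leads to
$(a,b+1)$ in exactly one way. A step $\dd$ leads to $(a,b-1)$ if $b>0$, leads
to $(a-1,0)$ if $b=0<a$, and is impossible at $(0,0)$. A step $\di$ is possible
only at $(0,0)$, and no step can follow it. These rules are the same for both
patterns, so the number of ways to finish the walk, which is 0 or 1, is also
the same.
\end{proof}

There are no holes in the remainder of this section. A \emph{cut} of a
permutation $\sigma$ of $[n]$ is a number $c$ with $1\le c<n$ such that the
values $1,\dotsc,c$ precede all the larger values. Let $K(\sigma)$ be the set
of cuts. For $k\ge1$, the permutation $J_k$ has no cuts, and $I_k$ is the only
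permutation of length $k$ with $k-1$ cuts.

Along a 312-avoiding walk, the cuts behave like a stack. To \emph{pop $j$ cuts}
will mean to remove the $j$ largest elements from the set of cuts, leaving it
otherwise unchanged.

\begin{lemma}\label{lem:cuts}
Let $\sigma$ be a $312$-avoiding permutation of length $n\ge1$, and let
$K=K(\sigma)$.
\begin{enumerate}
\item[(a)] Exactly $|K|+2$ steps $\uu$ from $\sigma$ preserve avoidance of
$312$. One of them changes $K$ into $K\cup\{n\}$, and for each
$j=0,\dotsc,|K|$ one of them pops $j$ cuts.
\item[(b)] The step $\dd$ changes $K$ into $K\setminus\{n-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Append the value $c+\frac12$, where $0\le c\le n$. This creates a 312 if
and only if some value greater than $c$ precedes some value at most $c$
in~$\sigma$. The permitted choices are therefore $c\in\{0\}\cup K\cup\{n\}$.
For $c=n$ the new set of cuts is $K\cup\{n\}$. For $c<n$ the new last entry has
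rank $c+1$, so the new set of cuts is $K\cap[c]$.

(b) Every cut $c\le n-2$ survives the deletion of~$n$. If some $c\le n-2$
became a cut only after the deletion, then in $\sigma$ the value $n$ would
precede a value at most $c$, which in turn precedes $n-1$. This is a 312.
\end{proof}

A \emph{Dyck word} is a word in $\uu$ and $\dd$ with equally many of each
letter and with no prefix having more $\dd$'s than $\uu$'s. A nonempty Dyck
word is either a product $PQ$ of shorter Dyck words or has the form $\uu P\dd$
for a Dyck word~$P$. The \emph{mirror image} $\rev v$ of a word $v$ is obtained
by reading $v$ backwards and exchanging $\uu$ with~$\dd$.

\begin{lemma}\label{lem:dyck}
For each Dyck word $P$ there are numbers $a_P(0),a_P(1),\dotsc$ with the
following property. For every nonempty $312$-avoiding permutation $\sigma$, the
net effect on $K(\sigma)$ of any $312$-avoiding walk of type $P$ from $\sigma$
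is to pop $j$ cuts, for some $0\le j\le|K(\sigma)|$, and each such $j$ arises
from exactly $a_P(j)$ walks. Moreover, $a_{\rev P}=a_P$.
\end{lemma}

\begin{proof}
We use induction on the length of the word. For the empty word, take the
sequence $1,0,0,\dotsc$. A walk of type $PQ$ pops $j$ cuts by popping $i$ of
them along $P$ and $j-i$ along $Q$, so we may take
\begin{equation}\label{eq:prod}
a_{PQ}(j)=\sum_{i=0}^{j}a_P(i)\,a_Q(j-i).
\end{equation}

Now consider a walk of type $\uu P\dd$ from a permutation of length $n$, and
apply Lemma~\ref{lem:cuts}. The final $\dd$ removes the cut $n$ if it is
present, and changes no other cut. If the first step does not add the cut $n$,
then the walk pops $j$ cuts when $P$ pops some $i\le j$ and the first step pops
$j-i$. If the first step adds the cut $n$, then the walk pops $j$ cuts when $P$
pops $j+1$, or when $j=0$ and $P$ pops none. So we may take
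\begin{equation}\label{eq:wrap}
a_{\uu P\dd}(j)=\sum_{i=0}^{j+1}a_P(i)+
\begin{cases}a_P(0)&\text{if }j=0,\\ 0&\text{if }j>0.\end{cases}
\end{equation}
Neither formula involves $\sigma$, which proves that the numbers exist. They
are unique, because $\sigma$ can have arbitrarily many cuts.

Finally, $\rev{PQ}=\rev Q\,\rev P$ and $\rev{\uu P\dd}=\uu\rev P\dd$. Since
\eqref{eq:prod} is symmetric in $P$ and $Q$, induction gives $a_{\rev P}=a_P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $W(\sigma,v,\tau)$ be the number of 312-avoiding walks of type $v$ from
$\sigma$ to~$\tau$. Inverting permutations exchanges the last entry with the
largest entry, exchanges 231 with 312, and fixes~$J_k$. Thus reading a walk
backwards and inverting its terms is a bijection from the 231-avoiding walks of
type $v$ to the 312-avoiding walks of type~$\rev v$. We must therefore show
that
\begin{equation}\label{eq:key}
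W(\eps,v,I_k)=W(J_k,\rev v,\eps).
\end{equation}

Suppose first that $k\ge1$ and $v=\uu P_1\,\uu P_2\dotsb\uu P_k$, where the
$P_i$ are Dyck words. On the left of \eqref{eq:key}, the walk has no cuts after
its first step and must end with $k-1$ cuts. A step $\uu$ adds at most one cut,
and a Dyck word adds none. So each of the other $k-1$ displayed steps $\uu$
must add a cut, which it can do in one way, and each $P_i$ must pop none. On
the right, the walk has type $\rev{P_k}\,\dd\dotsb\rev{P_1}\,\dd$ and starts
without cuts. Neither a Dyck word nor a step $\dd$ adds a cut, so each
$\rev{P_i}$ starts from a nonempty permutation without cuts. By
Lemma~\ref{lem:dyck},
\[
W(\eps,v,I_k)=\prod_{i=1}^k a_{P_i}(0)=\prod_{i=1}^k a_{\rev{P_i}}(0)
=W(J_k,\rev v,\eps).
\]

Next, suppose that $k=0$ and $v=\uu P\dd$ for a Dyck word~$P$. The first and
last steps are forced, so the two sides of \eqref{eq:key} are $a_P(0)$ and
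$a_{\rev P}(0)$, which are equal.

In general, we may assume that some walk of type $v$ leads from $\eps$ to a
permutation of length $k$, since otherwise both sides vanish. The times at
which this walk is empty depend only on~$v$. They split $v$ into words of the
second kind, followed by one word of the first kind if $k\ge1$. Both sides of
\eqref{eq:key} are products over these pieces.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Strong $\star$-Wilf-equivalence of $12\dotsb\ell X$ and
$\ell\dotsb21X$}\label{sec:mono}

The next theorem is deduced in~\cite{CJJK} from Krattenthaler's results on
growth diagrams~\cite{Kra}. For walks it is natural to use the insertion form
of that argument, namely the correspondence with oscillating tableaux and its
conjugation, as in Chen, Deng, Du, Stanley and Yan~\cite{CDDSY}.

\begin{theorem}[{\cite[Proposition 4.1 and Theorem 4.4]{CJJK}}]\label{thm:mono}
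For $\ell\ge1$, the patterns $I_\ell$ and $J_\ell$ are
shape-$\star$-Wilf-equivalent. Hence $I_\ell\oplus x$ and $J_\ell\oplus x$ are
strongly $\star$-Wilf-equivalent for every permutation~$x$.
\end{theorem}

A \emph{tableau} is a Young diagram filled with distinct numbers that increase
along rows and columns. Let $T(\sigma)$ be the tableau obtained by row
insertion of the entries of $\sigma$ from left to right.

\begin{fact}[Schensted~\cite{Sch}]\label{fac:sch}
Row insertion, with the new cell recorded, is a bijection from pairs (tableau,
number not in it) to pairs (tableau, corner cell of it). The lengths of the
first row and first column of $T(\sigma)$ are the lengths of the longest
increasing and longest decreasing subsequences of $\sigma$, respectively.
\end{fact}

The largest entry never bumps another one, and the other entries move as if its
cell were empty. So deleting it from $\sigma$ just deletes it from $T(\sigma)$.

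\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Fix a boundary word $w$, and consider the walks of Lemma~\ref{lem:walk}. Use
row numbers as values, so that the $i$-th $\dd$ from the end deletes the
value~$i$. For each term, ignore the holes and record the shape of its tableau.
The resulting sequence of shapes begins and ends empty, gains a cell at each
$\uu$, loses one at each $\dd$, and is unchanged at each~$\di$.

Every such sequence comes from exactly one walk. To see this, rebuild the
tableaux backwards. Undo the $i$-th $\dd$ from the end by writing $i$, which
exceeds all the values present, in the restored cell. Undo a step $\uu$ by
reverse insertion from the cell it added, which reveals the appended value.
These operations are forced and always possible. Appending the revealed values
in forward order then gives a walk with these tableaux.

Transposing all the shapes therefore defines an involution on the walks. In
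every term it preserves the number of holes, and it exchanges the lengths of
the longest increasing and decreasing sequences of entries. A term with $h$
holes avoids $I_\ell$ exactly when the first of these lengths is less than
$\ell-h$, and avoids $J_\ell$ exactly when the second is. Now apply
Lemma~\ref{lem:walk} and Proposition~\ref{prop:bw}.
\end{proof}

\section{Directions for further work}

The proof in Section~\ref{sec:312} also counts the fillings. A diagram without
$\di$-columns whose boundary word is $\uu P_1\dd\dotsb\uu P_r\dd$, for Dyck
words $P_i$, has $\prod_i a_{P_i}(0)$ transversals avoiding 312. Evaluating
this by \eqref{eq:prod} and \eqref{eq:wrap}, and summing over the diagrams with
$1,2,3,4$ rows, gives $1,3,14,83$, in agreement with \cite[Table~1]{BE}.

The two recurrences give more than mirror symmetry. If the boundary word is
read as a plane forest, then the count depends only on the underlying unordered
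rooted forest. Any pattern $p$ with this property is shape-Wilf-equivalent
to~$p^{-1}$. We end with two questions that we cannot answer.

\begin{enumerate}
\item For which patterns $p$ does the number of $p$-avoiding transversals
depend only on the unordered forest of the diagram?
\item Are two shape-Wilf-equivalent patterns always
shape-$\star$-Wilf-equivalent?
\end{enumerate}

\end{document}
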